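\documentclass{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theoint}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{step}{Step}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hdot}{\dot{H}^1}
\newcommand{\vell}{\boldsymbol{\ell}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\bZ}{\boldsymbol{\mathcal{Z}}}
\newcommand{\bP}{\boldsymbol{\mathcal{P}}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\indic}{\mathbf{1}}
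\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[Exterior energy bounds close to a stationary solution]{Exterior energy bounds for the critical wave equation close to an arbitrary stationary solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duyckaerts, Kenig and Merle proved, in odd dimension, that the energy radiated in $\{|x|>|t|\}$ by a solution of the critical wave equation linearized at the ground state controls its initial data, modulo the solutions $A+tB$ with $A,B$ in the kernel of the linearized operator. We determine what becomes of this bound for an arbitrary stationary solution, and in fact for any potential that is $O(\langle x\rangle^{-2-\delta})$.

We prove that in every dimension $N\geq 3$, a solution that does not radiate in $\{|x|>|t|\}$ is a polynomial in time in this region. In odd dimension it follows that the bound always holds modulo a finite dimensional space defined by elliptic equations, and that it holds in its original form in $\{|x|>|t|-\tau\}$ for every $\tau>0$. For $\tau=0$ the original form is true for every translate of the ground state, but false for some excited states, in every odd dimension. In even dimension and for even potentials, we obtain the bounds for one half of the nonradial data.
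\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N\geq 3$ and $p=\frac{N+2}{N-2}$. This article is motivated by the focusing energy-critical wave equation
\begin{equation}\label{NLW}
\partial_t^2u-\Delta u=|u|^{p-1}u,\qquad \vec u:=(u,\partial_tu)\in\HHH:=\hdot(\RR^N)\times L^2(\RR^N),
\end{equation}
where $u$ is real-valued. The set $\Sigma$ of its nonzero stationary solutions in $\hdot$ contains the ground state
$$W=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{1-\frac N2}$$
and infinitely many sign-changing excited states \cite{Ding}. For $\vell\in\RR^N$ with $|\vell|<1$, we write $x=x_\parallel+x_\perp$ with $x_\parallel$ parallel and $x_\perp$ orthogonal to $\vell$, and set
$$\LLL_{\vell}u=u\circ\Gamma_{\vell},\qquad \Gamma_{\vell}(t,x)=\bigg(\frac{t-\vell\cdot x}{\sqrt{1-|\vell|^2}},\;x_\perp+\frac{x_\parallel-t\vell}{\sqrt{1-|\vell|^2}}\bigg).$$
The functions $\LLL_{\vell}Q$, $Q\in\Sigma$, are the solitary waves of \eqref{NLW}.

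Many results on the decomposition of solutions into solitary waves depend on lower bounds for the energy that is radiated outside a wave cone. For $\tau\geq0$, let
$$\Omega_\tau=\{(t,x):|x|>|t|-\tau\},\qquad E_\tau(u)=\sum_\pm\lim_{t\to\pm\infty}\int_{|x|>|t|-\tau}|\nabla_{t,x}u(t,x)|^2\,dx.$$
For free waves, $E_0(u)=\|\vec u(0)\|_{\HHH}^2$ when $N$ is odd \cite{DKM12}. When $N$ is even, $E_0$ controls only one half of the data \cite{CKS,CL}. Here we study the equation
\begin{equation}\label{LW}
\partial_t^2u+Lu=0,\qquad L=-\Delta+V(x),
\end{equation}
and its Lorentz transforms
\begin{equation}\label{LWl}
\partial_t^2u-\Delta u+V_{\vell}\,u=0,\qquad V_{\vell}=\LLL_{\vell}V.
\end{equation}
The potential $V$ is real and measurable, and satisfies
\begin{equation}\label{hyp}
|V(x)|\leq C_V\langle x\rangle^{-2-\delta}\quad\text{for some }\delta>0.
\end{equation}
Solutions are always understood to satisfy $\vec u\in C^0(\RR,\HHH)$. The linearization of \eqref{NLW} at $\LLL_{\vell}Q$ is \eqref{LWl} with $V=V_Q:=-p|Q|^{p-1}$. This potential satisfies \eqref{hyp}, since $|Q|\lesssim\langle x\rangle^{2-N}$ for all $Q\in\Sigma$ (see \cite{DKM16} and \cite[\S3.2]{DKM20}).

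Let
$$\ZZZ=\{Z\in\hdot:LZ=0\},\qquad \bZ=(\ZZZ\times\ZZZ)\cap\HHH.$$
The solutions $Z_0+tZ_1$ with $(Z_0,Z_1)\in\bZ$ do not radiate. We denote by $\bZ_{\vell}$ the space of initial data of their images under $\LLL_{\vell}$, and by $\pi_S$ the orthogonal projection of $\HHH$ on a closed subspace $S$. The main theorem of Duyckaerts, Kenig and Merle in \cite{DKM20} states that for odd $N$ and $V=V_W$, the solutions of \eqref{LWl} satisfy
\begin{equation}\label{DKM}
\big\|\pi_{\bZ_{\vell}^\perp}\vec u(0)\big\|_{\HHH}^2\leq C\,E_0(u).
\end{equation}
This bound is a key step in their proof of the radial soliton resolution \cite{DKM23}. Its proof separates variables, and so requires a potential that is radial about the vertex of the cone.

The later work known to us goes in two directions. In even dimension, Collot, Duyckaerts, Kenig and Merle \cite{CDKM} ($N=6,8$) and Contreras Hip \cite{CH} ($N\geq8$) proved substitutes for \eqref{DKM} around $W$, for radial solutions. Around a nondegenerate $Q\in\Sigma$, for $N=3$ and $N=5$, Chen, Holmer and Shen \cite{CHS3,CHS5} use the exterior energy in one time direction to detect growing modes. Their estimate has additional terms on the right-hand side, which involve the Hessian of the action and its negative modes.

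It is natural to ask whether \eqref{DKM} holds for every $Q\in\Sigma$. The answer involves a second space. Let $\bP$ be the set of pairs $(\Phi_0,\Phi_1)$ that are the first two terms of a sequence $(\Phi_j)_{j\geq0}$ such that
\begin{equation}\label{chain}
|x|^j\Phi_j\in\hdot,\qquad L\Phi_j=-\Phi_{j+2}\ \text{ in }\RR^N\setminus\{0\},\qquad \Phi_j=0\ \text{ for large }j.
\end{equation}
Hardy's inequality gives $\bP\subset\HHH$, and Caccioppoli's inequality gives $\bZ\subset\bP$. The $\Phi_j$ may be singular at the origin. For instance, if $N=3$ and there is $G\in L^2$ with $LG=\delta_0$, then $(0,G)\in\bP\setminus\bZ$. We define $\bP_{\vell}$ from $\bP$ in the same way as $\bZ_{\vell}$ from $\bZ$. Finally, when $N$ is even we set
$$\Pi(u_0,u_1)=\tfrac12\Big(u_0+(-1)^{\frac N2}u_0(-\,\cdot),\;u_1-(-1)^{\frac N2}u_1(-\,\cdot)\Big).$$

\begin{theo}\label{T:main}
Let $N\geq3$ be odd, let $V$ satisfy \eqref{hyp}, and fix $\eta_0\in(0,1)$ and $\tau>0$. There is $C>0$ such that, for all $|\vell|\leq\eta_0$, every solution $u$ of \eqref{LWl} satisfies
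\begin{align}
\big\|\pi_{\bP_{\vell}^\perp}\vec u(0)\big\|_{\HHH}^2&\leq C\,E_0(u),\label{main0}\\
\big\|\pi_{\bZ_{\vell}^\perp}\vec u(0)\big\|_{\HHH}^2&\leq C\,E_\tau(u).\label{maintau}
\end{align}
If $N\geq4$ is even and $V(-x)=V(x)$, the same bounds hold with $\Pi\vec u(0)$ in place of $\vec u(0)$.
\end{theo}

In odd dimension $V$ is subject to no assumption of symmetry, regularity or nondegeneracy. In even dimension $\Pi$ cannot be omitted (Remark \ref{R:even}). The spaces in \eqref{main0} and \eqref{maintau} are optimal, as the following uniqueness theorem shows. It holds in all dimensions, with no parity assumption.

\begin{theo}\label{T:uniq}
Let $N\geq3$, let $V$ satisfy \eqref{hyp}, and let $u$ be a solution of \eqref{LW}.
\begin{enumerate}
\item[(a)] $E_0(u)=0$ if and only if $\vec u(0)\in\bP$. In this case, with $(\Phi_j)$ as in \eqref{chain},
\begin{equation}\label{poly}
u(t,x)=\sum_j\frac{t^j}{j!}\,\Phi_j(x)\quad\text{for }|x|>|t|.
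\end{equation}
The space $\bP$ is finite dimensional.
\item[(b)] If $\tau>0$, then $E_\tau(u)=0$ if and only if $\vec u(0)\in\bZ$.
\item[(c)] If $V=V_Q$ with $Q=W(\cdot-X)$, $X\in\RR^N$, then $\bP=\bZ$.
\end{enumerate}
\end{theo}

The bound \eqref{DKM} is the case of \eqref{main0} where $N$ is odd and $V=V_W$. By (c), it remains true when the ground state is not centered at the vertex of the cone. Part (c) also extends the nonradial uniqueness theorem \cite[Theorem 3.1]{DKM20} to even dimensions. For general $Q$, the answer to the question above is negative.

\begin{theo}\label{T:counter}
Let $N\geq3$ be odd. There is a sign-changing $Q\in\Sigma$ with the following property. For every $k\geq2$ there is $X\in\RR^N$, $|X|\geq k$, such that equation \eqref{LW} with $V=V_{Q(\cdot+X)}$ has a solution $u$ which satisfies $E_0(u)=0$ and is, in $\Omega_0$, a polynomial in $t$ of degree at least $k$. In particular $\bP\neq\bZ$, and \eqref{DKM} fails for the stationary solution $Q(\cdot+X)$.
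\end{theo}

We do not know whether $\bP\neq\bZ$ can occur for some $Q\in\Sigma$ in even dimension. Nor do we study the weak bounds on the second half of the data that \cite{CDKM,CH} give for radial solutions.

The heart of the article is Theorem \ref{T:uniq}(a). Its proof does not use the free estimates of \cite{KLLS}. We differentiate the equation in time, and show that if $E_0(u)=0$, then $\partial_t^mu$ is square integrable in $\Omega_0$ with a weight that gains one power of $(|x|^2-t^2)^{1/2}$ at each differentiation. For large $m$, a Carleman estimate forces $\partial_t^mu=0$. Carleman estimates with such weights were used by Alexakis and Shao \cite{AS}, who \emph{assume} that the solution decays at a rate depending on the size of $V$. Here no rate is assumed: the time derivatives gain it, by a resolvent estimate that is uniform in the angular momentum. As in elliptic unique continuation \cite{JK}, the exponents have to avoid a discrete set. Polynomials in time are also the building blocks of the free waves that do not radiate in $\{|x|>|t|+R\}$, $R>0$ \cite{KLLS,CL}.

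The article is organized as follows. Section \ref{S:prelim} collects energy estimates. Section \ref{S:reduction} deduces Theorem \ref{T:main} from Theorem \ref{T:uniq}, by the compactness and Lorentz arguments of \cite[\S3]{DKM20}. Section \ref{S:uniq} proves Theorem \ref{T:uniq}(a) and (b). Section \ref{S:W} proves (c) by a reflection on the sphere, and Section \ref{S:counter} proves Theorem \ref{T:counter} by a degree argument.

\section{Preliminaries}\label{S:prelim}

\subsection{The equation outside a wave cone}
Fix $\eta_0\in(0,1)$ and $\tau\geq0$, and let $|\vell|\leq\eta_0$. In $\Omega_\tau$ we have $\langle x-t\vell\rangle\gtrsim\langle x\rangle\gtrsim\langle t\rangle$. By \eqref{hyp} and Hardy's inequality,
\begin{equation}\label{Hardy}
\|(\indic_{\Omega_\tau}V_{\vell})(t)f\|_{L^2}\lesssim\langle t\rangle^{-1-\delta}\|\nabla f\|_{L^2}.
\end{equation}
As $\Omega_\tau$ contains the slab $\{|t|<\tau\}$ and $\tau$ is arbitrary, \eqref{LWl} is globally well-posed in $\HHH$.

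Given a solution $u$, let $\tu$ have the same initial data and solve
$$\partial_t^2\tu-\Delta\tu=F:=-\indic_{\Omega_\tau}V_{\vell}u.$$
By finite speed of propagation, $\tu=u$ in $\Omega_\tau$. The energy inequality, \eqref{Hardy} and Gr\"onwall's lemma then give
\begin{equation}\label{trunc}
\sup_{t\in\RR}\|\vec{\tu}(t)\|_{\HHH}+\|F\|_{L^1(\RR,L^2)}\lesssim\|\vec u(0)\|_{\HHH},
\end{equation}
uniformly in $\vell$. In particular $\tu$ scatters to free waves as $t\to\pm\infty$. For a free wave, the energy in $\{|x|>|t|+R\}$ is nonincreasing in $|t|$. Hence the limits defining $E_\tau(u)$ exist, $E_\tau(u)^{1/2}$ is a continuous seminorm of $\vec u(0)$, and
\begin{equation}\label{tail}
\lim_{R\to\infty}\limsup_{|t|\to\infty}\int_{|x|>|t|+R}|\nabla_{t,x}u|^2\,dx=0.
\end{equation}

\begin{lemma}\label{L:compact}
Let $\vell=0$. The map $K:\vec u(0)\mapsto F$ is compact from $\HHH$ to $L^1(\RR,L^2)$. If $u_F$ is the free wave with data $\vec u(0)$, then
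$$\big|E_\tau(u)^{1/2}-E_\tau(u_F)^{1/2}\big|\lesssim\|K\vec u(0)\|_{L^1L^2}.$$
\end{lemma}
\begin{proof}
The bound is the energy inequality for $\tu-u_F$. If $\vec u_n(0)\rightharpoonup0$, then $\tu_n(t)\rightharpoonup0$ in $\hdot$ for each $t$. Multiplication by $V$ is compact from $\hdot$ to $L^2$, by the Hardy inequality and Rellich's theorem. Thus $\|F_n(t)\|_{L^2}\to0$ for each $t$. We conclude by dominated convergence, using \eqref{Hardy} and \eqref{trunc}.
\end{proof}

In the same way, $V$ is compact from $\hdot$ to $\dot H^{-1}$, so $\ZZZ$ is finite dimensional.

\subsection{Energy on spacelike cones}
For $|\zeta|<1$ we write $u^\zeta(x)=u(\zeta|x|,x)$ and $\dot u^\zeta(x)=(\partial_tu)(\zeta|x|,x)$.

\begin{lemma}\label{L:cones}
Let $u$ solve \eqref{LW}. For almost every $\zeta\in(-1,1)$ we have $u^\zeta\in\hdot$ and
\begin{equation}\label{cones}
\|\nabla u^\zeta\|_{L^2}^2+(1-\zeta^2)\|\dot u^\zeta\|_{L^2}^2\lesssim\|\vec u(0)\|_{\HHH}^2.
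\end{equation}
If $E_0(u)=0$, then $(1-\zeta^2)\|\dot u^\zeta\|_{L^2}^2\to0$ as $|\zeta|\to1$.
\end{lemma}
\begin{proof}
We may replace $u$ by $\tu$, with $\tau=0$. The left-hand side of \eqref{cones} equals
$$\int\big(|\nabla_{t,x}\tu|^2+2\zeta\,\partial_t\tu\,\partial_r\tu\big)(\zeta|x|,x)\,dx,$$
which is twice the energy flux through $\{t=\zeta|x|\}$. For smooth, compactly supported data and source $F$, the energy identity bounds it by $C(\|\vec u(0)\|_{\HHH}+\|F\|_{L^1L^2})^2$. By density and \eqref{trunc} we obtain \eqref{cones}.

Let $E_0(u)=0$ and $\zeta\in[\frac12,1)$. The energy identity in $\{\zeta R<t<\zeta|x|\}$ gives
$$(1-\zeta^2)\int_{|x|>R}|\dot u^\zeta|^2\leq\int_{|x|>R}|\nabla_{t,x}u(\zeta R,x)|^2\,dx+C\|\vec u(0)\|_{\HHH}\|F\|_{L^1((R/2,\infty),L^2)}.$$
The right-hand side tends to $0$ as $R\to\infty$, uniformly in $\zeta$. For fixed $R$, we have $(1-\zeta^2)\int_{|x|<R}|\dot u^\zeta|^2\to0$ as $\zeta\to1$. This is clear for smooth data and source, and follows in general by density from the uniform bound above. The case $\zeta\to-1$ is symmetric.
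\end{proof}

\subsection{The free wave equation}
From now on, $\Pi$ denotes the identity when $N$ is odd.

\begin{theoint}[\cite{DKM12,CL}]\label{T:free}
If $u_F$ is a free wave and $\vec u_F(0)\in\Pi\HHH$, then $E_0(u_F)\geq\|\vec u_F(0)\|_{\HHH}^2$.
\end{theoint}
For odd $N$ this is the identity of \cite{DKM12}. For even $N$, it is proved in \cite[\S1.3]{CL} that $E_0(u_F)-\|(u_0,u_1)\|_{\HHH}^2$ is a positive multiple of
$$(-1)^{\frac N2}\re\int_{S^{N-1}}\int_0^\infty\!\!\int_0^\infty(rs)^{\frac{N-1}2}\,\frac{rs\,\overline{\hat u_0(s\omega)}\hat u_0(-r\omega)-\overline{\hat u_1(s\omega)}\hat u_1(-r\omega)}{r+s}\,dr\,ds\,d\omega.$$
This is nonnegative on $\Pi\HHH$, because the kernel $1/(r+s)$ is positive definite.

\section{Reduction to the uniqueness theorem}\label{S:reduction}

In this section we assume Theorem \ref{T:uniq} and prove Theorem \ref{T:main}. Put $\NNN_0=\bP$, and $\NNN_\tau=\bZ$ for $\tau>0$. Then $\NNN_\tau$ is the null space of $E_\tau$ for \eqref{LW}.

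\subsection{The stationary potential}
Let $\vell=0$ and $\tau\geq0$. For $f\in\HHH$, write $E_\tau(f)$ for the exterior energy of the solution of \eqref{LW} with data $f$. By Theorem \ref{T:free} and Lemma \ref{L:compact},
\begin{equation}\label{Fredholm}
\|f\|_{\HHH}\leq E_\tau(f)^{1/2}+C\|Kf\|_{L^1L^2},\qquad f\in\Pi\HHH.
\end{equation}
We claim that $\dist(f,\NNN_\tau\cap\Pi\HHH)^2\leq CE_\tau(f)$ on $\Pi\HHH$. Otherwise there are unit vectors $f_n\in\Pi\HHH$, orthogonal to $\NNN_\tau\cap\Pi\HHH$, with $E_\tau(f_n)\to0$. Along a subsequence $Kf_n$ converges, and then \eqref{Fredholm} shows that $(f_n)$ is a Cauchy sequence. Its limit is a unit vector that belongs to $\NNN_\tau\cap\Pi\HHH$ and is orthogonal to this space, which is absurd.

If $N$ and $V$ are even, the map $u\mapsto(-1)^{N/2}u(-t,-x)$ preserves \eqref{LW} and $E_\tau$. Hence $E_\tau(\Pi f)\leq E_\tau(f)$, by the triangle inequality. In all cases we obtain
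\begin{equation}\label{static}
\dist(\Pi f,\NNN_\tau)^2\leq C\,E_\tau(f),\qquad f\in\HHH.
\end{equation}

\begin{remark}\label{R:even}
If $N$ is even, \eqref{static} is false without $\Pi$. Indeed, apply it to $f_\lambda=(\lambda^{1-N/2}f_0(\cdot/\lambda),\lambda^{-N/2}f_1(\cdot/\lambda))$, which converges weakly to $0$ as $\lambda\to\infty$. Since $\NNN_\tau$ is finite dimensional, Lemma \ref{L:compact} would give
$$\|f\|_{\HHH}^2\leq C\lim_{\lambda\to\infty}E_{\tau/\lambda}(u_F)=C\,E_0(u_F)$$
for every free wave $u_F$ with data $f$. The last equality follows from the existence of the radiation field \cite[Theorem 1.1]{CL}. This bound is false by \cite{CKS}.
\end{remark}

\subsection{Lorentz transformation}
Let $c=\big(\frac{1+\eta_0}{1-\eta_0}\big)^{1/2}$ and $|\vell|\leq\eta_0$. The maps $\Gamma_{\pm\vell}$ preserve the Lebesgue measure and $|x|^2-t^2$, and multiply $|t|+|x|$ by a factor in $[c^{-1},c]$. Therefore $\Gamma_{\pm\vell}(\Omega_{\tau/c})\subset\Omega_\tau$.

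We use \cite[Lemma 2.2]{KM}, as stated in \cite[Appendix A]{DKM20}. If $\partial_t^2w-\Delta w=F\in L^1L^2$, then $(\LLL_{\vell}w,\partial_t\LLL_{\vell}w)$ belongs to $C^0(\RR,\HHH)$ and is bounded there by $C(\eta_0)(\|\vec w(0)\|_{\HHH}+\|F\|_{L^1L^2})$.

Let $v$ solve \eqref{LW}. For each $\tau>0$, the function $\LLL_{\vell}v$ coincides with $\LLL_{\vell}\tilde v$ in the slab $\{|t|<\tau/c\}$. Thus $u=\LLL_{\vell}v$ is a solution of \eqref{LWl}, and $\|\vec u(0)\|_{\HHH}\leq C\|\vec v(0)\|_{\HHH}$ by \eqref{trunc} with $\tau=1$. The same argument applies to $\LLL_{-\vell}$, starting from \eqref{LWl}. So $\TTT_{\vell}:\vec v(0)\mapsto\vec u(0)$ is an isomorphism of $\HHH$, with bounds depending only on $V$ and $\eta_0$. By definition, $\bZ_{\vell}=\TTT_{\vell}\bZ$ and $\bP_{\vell}=\TTT_{\vell}\bP$. When $N$ and $V$ are even, $\TTT_{\vell}$ commutes with $\Pi$, because $\Gamma_{\vell}$ is linear.

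By \eqref{tail},
$$E_\tau(u)=\lim_{R\to\infty}\frac2R\iint_{\Omega_\tau\cap\{|t|+|x|<R\}}|\nabla_{t,x}u|^2\,dx\,dt,$$
and likewise for $v$. A change of variables gives $E_{\tau/c}(v)\leq CE_\tau(u)$. Since $\NNN_{\tau/c}=\NNN_\tau$, the bound \eqref{static} yields
$$\dist(\Pi\vec u(0),\TTT_{\vell}\NNN_\tau)^2\leq C\dist(\Pi\vec v(0),\NNN_\tau)^2\leq CE_{\tau/c}(v)\leq CE_\tau(u).$$
This is Theorem \ref{T:main}.

\section{Proof of the uniqueness theorem}\label{S:uniq}

\subsection{Hyperbolic coordinates}
Let $x=r\theta$ with $\theta\in S^{N-1}$. We parametrize $\Omega_0$ by $\MMM=\RR_\rho\times\RR_T\times S^{N-1}$, through
$$t=e^\rho\sinh T,\qquad r=e^\rho\cosh T.$$
Then
\begin{equation}\label{dt}
\partial_t=e^{-\rho}(\cosh T\,\partial_T-\sinh T\,\partial_\rho),\qquad \partial_t^2-\partial_r^2=e^{-2\rho}(\partial_T^2-\partial_\rho^2).
\end{equation}
Let $A=-\Delta_{S^{N-1}}+\frac{(N-1)(N-3)}4$. On the spherical harmonics of degree $\nu$, it equals $\mu^2-\frac14$, where
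$$\mu=\nu+\tfrac{N-2}2\in\big\{\tfrac12,1,\tfrac32,\dots\big\}.$$
If $u$ solves \eqref{LW} in $\Omega_0$, then $v=r^{\frac{N-1}2}u$ solves $\partial_t^2v-\partial_r^2v+r^{-2}Av+Vv=0$. Hence $w=e^{a\rho}v$ solves
\begin{equation}\label{eqw}
-\partial_T^2w-\sech^2T\,Aw+(\partial_\rho-a)^2w=F
\end{equation}
with $F=Uw$, where
\begin{equation}\label{U}
U=e^{2\rho}V=r^2V\sech^2T,\qquad |U|\leq C_V\sech^2T.
\end{equation}

Fix an orthonormal basis of spherical harmonics $Y$. Let $w_Y(\rho,T)$ be the components of $w$, and $\hat w_Y(\xi,T)=\int e^{i\xi\rho}w_Y\,d\rho$. Equation \eqref{eqw} becomes
$$(H_\mu+\kappa^2)\hat w_Y=\hat F_Y,\qquad \kappa=a+i\xi,\qquad H_\mu=-\partial_T^2-\big(\mu^2-\tfrac14\big)\sech^2T.$$
The P\"oschl--Teller operator $H_\mu$ is self-adjoint on $L^2(\RR)$. Its spectrum consists of $[0,\infty)$ and of the eigenvalues $-(\mu-\frac12-j)^2$, for the integers $0\leq j<\mu-\frac12$ \cite[\S23]{LL}. In particular,
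\begin{equation}\label{spec}
\sigma(H_\mu)\subset\big\{-k^2:k\in i\RR\cup\tfrac12\ZZ\big\}.
\end{equation}
We write $R_\mu(\kappa)=(H_\mu+\kappa^2)^{-1}$ and $d(a)=\dist(a,\frac12\ZZ)$.

\subsection{A uniform resolvent estimate}

\begin{lemma}\label{L:res}
Let $a>0$ with $d(a)>0$, $\kappa=a+i\xi$ and $w=R_\mu(\kappa)F$. Then, in $L^2(\RR)$,
\begin{gather}
|\kappa|\,\|w\|\leq d(a)^{-1}\|F\|,\label{res1}\\
\|w'\|+\mu\|\sech T\,w\|\leq C_a\|\cosh T\,F\|,\label{res2}
\end{gather}
where $C_a$ does not depend on $\mu$ or $\xi$.
\end{lemma}
\begin{proof}
For $k$ as in \eqref{spec}, both $|\kappa-k|$ and $|\kappa+k|$ are at least $d(a)$, and one of them is at least $|\kappa|$. This gives \eqref{res1}. In the rest of the proof the constants depend only on $a$, and
$$\mathsf X=\|\sech T\,w\|,\qquad \mathsf Y=\|w\|,\qquad \mathsf B=\|\cosh T\,F\|.$$

\setcounter{step}{0}
\begin{step}[An estimate in the oscillatory region]
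We prove
\begin{equation}\label{key}
\mu^2\mathsf X^2\lesssim\mu|\kappa|\mathsf Y^2+\mathsf B^2.
\end{equation}
This is obvious if $\mu\leq4|\kappa|$, so we assume $\gamma:=|\kappa|/\mu<\frac14$. Define $\vartheta\in(-\frac\pi2,\frac\pi2)$ by $\sin\vartheta=\tanh T$, so that $\cos\vartheta=\sech T$. Let $y=(\cos\vartheta)^{1/2}w$ and $g=(\cos\vartheta)^{-3/2}F$. Then
$$\int|y|^2d\vartheta=\mathsf X^2,\qquad\int\sec^2\vartheta\,|y|^2d\vartheta=\mathsf Y^2,\qquad\int|g|^2d\vartheta=\mathsf B^2,$$
and, with primes denoting $\partial_\vartheta$ in this step,
\begin{equation}\label{eqy}
y''+(\mu^2+\xi^2\sec^2\vartheta)y=-g-b\sec^2\vartheta\,y,\qquad b=\tfrac14-a^2-2ia\xi.
\end{equation}
Note that $|b|\lesssim|\kappa|$. Let $\EEE=|y'|^2+(\mu^2+\xi^2\sec^2\vartheta)|y|^2$. On the interval $I=\{\cos\vartheta\geq\gamma\}$,
$$|\EEE'|\leq2|g||y'|+2|b|\sec^2\vartheta\,|y||y'|+2\xi^2\sec^3\vartheta\,|y|^2\leq|g|^2+(1+C\gamma\sec^2\vartheta)\EEE.$$
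Since $\int_I\gamma\sec^2\vartheta\,d\vartheta\leq2$, Gr\"onwall's lemma gives $\sup_I\EEE\lesssim\inf_I\EEE+\mathsf B^2$.

The interval $J=\{\vartheta>0:\gamma\leq\cos\vartheta\leq2\gamma\}$ has length at least $\gamma\geq a/\mu$. On $J$, \eqref{eqy} gives $|y''|\lesssim|g|+\mu^2|y|$. By the interpolation inequality $\int_J|y'|^2\lesssim\mu^2\int_J|y|^2+\mu^{-2}\int_J|y''|^2$, we get
$$\int_J\EEE\lesssim\mu^2\int_J|y|^2+\mu^{-2}\mathsf B^2\lesssim\mu^2\gamma^2\mathsf Y^2+\mu^{-2}\mathsf B^2.$$
We divide by $|J|$ and use $\mu^2\gamma=\mu|\kappa|\geq a/2$. This gives $\inf_I\EEE\lesssim\mu|\kappa|\mathsf Y^2+\mathsf B^2$, so the same bound holds for $\mu^2\int_I|y|^2$. Finally $\mu^2\int_{I^c}|y|^2\leq\mu^2\gamma^2\mathsf Y^2\leq\mu|\kappa|\mathsf Y^2$, and \eqref{key} follows.
\end{step}

\begin{step}[Conclusion]
Assume $|\xi|\geq1$. Since $\im\int F\bar w=2a\xi\mathsf Y^2$, we have $|\kappa|\mathsf Y^2\lesssim\mathsf B\mathsf X$. With \eqref{key}, this yields $\mu\mathsf X\lesssim\mathsf B$ and $\mu\mathsf Y^2\lesssim\mathsf B^2$.

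If $|\xi|<1$, let $\kappa_1=a+i$. Then $w=\big(1+(\kappa_1^2-\kappa^2)R_\mu(\kappa)\big)R_\mu(\kappa_1)F$. By \eqref{res1} and the previous case, $\mu\mathsf Y^2\lesssim\mathsf B^2$, and \eqref{key} again gives $\mu\mathsf X\lesssim\mathsf B$.

In both cases, multiplying the equation by $\bar w$ and using \eqref{res1}, we obtain $\|w'\|^2\leq\mu^2\mathsf X^2+|\kappa|^2\mathsf Y^2+\mathsf B\mathsf X\lesssim\mathsf B^2$.\qedhere
\end{step}
\end{proof}

In the rest of this section $\|\cdot\|$ is the norm of $L^2(\MMM,d\rho\,dT\,d\theta)$, and
$$\|w\|_*=\|w\|+\|\partial_\rho w\|+\|\partial_Tw\|+\|\sech T\,\nabla_\theta w\|.$$

\begin{lemma}\label{L:ident}
Let $a>0$ and $F\in L^2(\MMM)$. Let $w$ be a distributional solution of \eqref{eqw} such that $\|\indic_{\{n\leq|T|<n+1\}}w\|$ is finite for all $n\in\NN$ and is $o(e^{an})$ as $n\to\infty$. Then, for all $Y$ and almost all $\xi$,
\begin{equation}\label{ident}
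\hat w_Y(\xi,\cdot)=R_\mu(a+i\xi)\hat F_Y(\xi,\cdot).
\end{equation}
Moreover, if $d(a)>0$, then \eqref{ident} implies
\begin{equation}\label{Carleman}
\|w\|\leq\frac{1}{a\,d(a)}\|F\|,\qquad \|w\|_*\leq C_a\|\cosh T\,F\|.
\end{equation}
\end{lemma}
\begin{proof}
Let $I$ be a compact subset of $\RR\setminus\{0\}$. For $\xi\in I$ the number $\kappa^2$ is not real, and $R_\mu(\kappa)$ is uniformly bounded. For almost every $\xi\in I$, the difference $h$ of the two sides of \eqref{ident} solves $(H_\mu+\kappa^2)h=0$. Also
$$e^{-2an}\int_I\int_{n\leq|T|<n+1}|h|^2\,dT\,d\xi\longrightarrow0.$$
At each end of $\RR$, the homogeneous equation has a basis of solutions asymptotic to $e^{\pm\kappa|T|}$. A nonzero solution is not in $L^2$, so it is asymptotic to a nonzero multiple of $e^{\kappa|T|}$ at one end at least. By Fatou's lemma, $h=0$ for almost every $\xi\in I$. The bounds \eqref{Carleman} follow from Lemma \ref{L:res} and Plancherel's theorem.
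\end{proof}

\subsection{Time derivatives of a nonradiative solution}
Let $\eps=\min(\delta,\frac14)$ and $a_m=m-\frac12+\frac\eps2$, so that $d(a_m)=\eps/2$. For a solution $u$ of \eqref{LW} and $m\geq1$, define the distributions
$$v_m=r^{\frac{N-1}2}\partial_t^mu,\qquad w_m=e^{a_m\rho}v_m$$
on $\Omega_0$. Recall that $V$ does not depend on $t$. Hence, if $v_1,\dots,v_m$ are locally square integrable, then $e^{a\rho}v_m$ solves \eqref{eqw} with $F=Ue^{a\rho}v_m$, for every $a$.

\begin{prop}\label{P:deriv}
Assume $E_0(u)=0$. Then, for every $m\geq1$,
\begin{equation}\label{wm}
\|w_m\|_*\leq C_m\|\cosh T\,Uw_m\|<\infty.
\end{equation}
Moreover $\partial_t^mu=0$ in $\Omega_0$ as soon as $a_m>2C_V/\eps$.
\end{prop}
\begin{proof}
\setcounter{step}{0}
\begin{step}[The first derivative, with the weight given by the energy]
Let $w=e^{\rho/2}v_1$ and $\zeta=\tanh T$. By Lemma \ref{L:cones}, the quantity
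\begin{equation}\label{growth}
\sech T\iint|w(\rho,T,\theta)|^2\,d\rho\,d\theta=(1-\zeta^2)\|\dot u^\zeta\|_{L^2}^2
\end{equation}
is bounded and tends to $0$ as $|T|\to\infty$. If $|a-\frac12|\leq\eps$, then \eqref{hyp}, \eqref{U} and $e^\rho=r\sech T$ give
$$|e^{a\rho}Uv_1|\leq C(\sech T)^{7/4}|w|.$$
Consequently,
\begin{equation}\label{strip}
\sup_{|a-1/2|\leq\eps}\|\cosh T\,e^{a\rho}Uv_1\|<\infty.
\end{equation}
Lemma \ref{L:ident} thus applies to $w$ with $a=\frac12$, and gives \eqref{ident}.
\end{step}

\begin{step}[Change of weight]
As $d(\frac12)=0$, we cannot yet use \eqref{Carleman}. Fix $Y$ and let
$$f(\kappa)=\int e^{\kappa\rho}(Uv_1)_Y\,d\rho,\qquad g(\kappa)=R_\mu(\kappa)f(\kappa).$$
By \eqref{strip}, $f$ is holomorphic in the strip $|\re\kappa-\frac12|<\eps$, with values in $L^2(\RR_T)$. Its $L^2$ norms on vertical lines are uniformly bounded. By \eqref{spec}, $R_\mu(\kappa)$ is holomorphic in the strip except for a possible simple pole at $\kappa=\frac12$, and is bounded away from this point. By Step 1, $g(\frac12+i\xi)=\hat w_Y(\xi,\cdot)$, so \eqref{growth} implies
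$$\int\big\|\sech T\,g(\tfrac12+i\xi)\big\|_{L^2(\RR_T)}^2\,d\xi<\infty.$$
The residue of $g$ at $\frac12$ must therefore vanish. So $g$ is holomorphic in the strip, and its $L^2$ norms on vertical lines are uniformly bounded.

By the Paley--Wiener theorem, $g$ is the two-sided Laplace transform of a function $\psi$ such that $e^{a\rho}\psi\in L^2$ for all $|a-\frac12|<\eps$. Taking $a=\frac12$, we see that $\psi=(v_1)_Y$. Taking $a=a_1$, we see that \eqref{ident} holds for $w_1$, with $F=Uw_1$. Now \eqref{Carleman} and \eqref{strip} give \eqref{wm} for $m=1$.
\end{step}

\begin{step}[Induction]
Assume \eqref{wm} up to the order $m$. By \eqref{dt},
$$w_{m+1}=\cosh T\,\partial_Tw_m-\sinh T\,(\partial_\rho-a_m)w_m.$$
Hence $\sech T\,w_{m+1}\in L^2(\MMM)$, and $\cosh T\,Uw_{m+1}\in L^2(\MMM)$ by \eqref{U}. Since $a_{m+1}>1$, the growth condition of Lemma \ref{L:ident} holds for $w_{m+1}$. This lemma gives \eqref{wm} at the order $m+1$.
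\end{step}

\begin{step}[Vanishing]
The first bound of \eqref{Carleman} holds for each $w_m$. With \eqref{U}, it reads
$$\|w_m\|\leq\frac{2C_V}{\eps\,a_m}\|w_m\|<\infty.$$
Thus $w_m=0$ when $a_m>2C_V/\eps$.\qedhere
\end{step}
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{T:uniq}(a)]
Assume $E_0(u)=0$. By Proposition \ref{P:deriv}, $u$ has the form \eqref{poly}, with finitely many nonzero coefficients $\Phi_j\in L^2_{\rm loc}(\RR^N\setminus\{0\})$. By continuity in time, $(\Phi_0,\Phi_1)=\vec u(0)$. Equation \eqref{LW} gives $L\Phi_j=-\Phi_{j+2}$ in $\RR^N\setminus\{0\}$. By Lemma \ref{L:cones}, the function $u^\zeta=\sum_j\zeta^j|x|^j\Phi_j/j!$ lies in $\hdot$ for almost every $\zeta$. Inverting a Vandermonde matrix, we obtain $|x|^j\Phi_j\in\hdot$. Thus $\vec u(0)\in\bP$.

Conversely, let $(\Phi_j)$ satisfy \eqref{chain}, and let $u$ be the solution with data $(\Phi_0,\Phi_1)$. The right-hand side of \eqref{poly} solves \eqref{LW} for $x\neq0$, has locally finite energy there, and has the same data. So \eqref{poly} holds by finite speed of propagation. Then
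$$\int_{|x|>|t|}|\nabla_{t,x}u|^2\lesssim\sum_j\int_{|x|>|t|}\big(|x|^{2j}|\nabla\Phi_j|^2+|x|^{2j-2}\Phi_j^2\big),$$
which tends to $0$ by \eqref{chain} and Hardy's inequality.

It remains to prove that $\dim\bP<\infty$. The linear map $\vec u(0)\mapsto w_1$, defined on $\bP$, has kernel $\ZZZ\times\{0\}$, which is finite dimensional. On its range we have $\|w_1\|_*\leq C\|\cosh T\,Uw_1\|$. The function $\cosh T\,U$ is bounded and tends to $0$ as $|\rho|+|T|\to\infty$. By Rellich's theorem, the unit ball of the range for $\|\cdot\|_*$ is precompact. So the range is finite dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:uniq}(b)]
If $(Z_0,Z_1)\in\bZ$, then $|x|\nabla Z_1\in L^2$ by Caccioppoli's inequality. It follows that $E_\tau(Z_0+tZ_1)=0$.

Conversely, let $E_\tau(u)=0$ and pick $x_1$ with $0<|x_1|\leq\tau$. Then $\Omega_\tau$ contains both $\Omega_0$ and $\{|x-x_1|>|t|\}$. Part (a), applied with the vertices $0$ and $x_1$, gives two sequences with the same first two terms. By induction they coincide on $\RR^N\setminus\{0,x_1\}$. Hence the $\Phi_j$ are in $H^1_{\rm loc}(\RR^N)$, and $L\Phi_j=-\Phi_{j+2}$ in all of $\RR^N$. In view of their decay at infinity, $\Phi_0\in\hdot$, and $\Phi_j\in H^1$ for $j\geq1$. If the last nonzero term $\Phi_m$ had index $m\geq2$, we would get
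$$\|\Phi_m\|_{L^2}^2=-\langle L\Phi_{m-2},\Phi_m\rangle=-\langle\Phi_{m-2},L\Phi_m\rangle=0.$$
So $\Phi_j=0$ for $j\geq2$, which means that $\vec u(0)\in\bZ$.
\end{proof}

\section{The case of the ground state}\label{S:W}

In this section $Q=W(\cdot-X)$ and $V=V_Q$, and we prove Theorem \ref{T:uniq}(c). We identify $\RR^N\cup\{\infty\}$ with $S^N$ by the stereographic projection in the variable $(x-X)/\sqrt{N(N-2)}$. By conformal covariance, $\Phi=Q\phi$ solves $L\Phi=0$ if and only if
\begin{equation}\label{sphere}
\Delta_{S^N}\phi+N\phi=0.
\end{equation}
The linear functions $\phi$ correspond to the span of $(x-X)\cdot\nabla Q+\frac{N-2}2Q$ and the $\partial_{x_j}Q$. This span is contained in $\ZZZ$.

\begin{lemma}\label{L:reflection}
Let $m\in\NN$. If $|x|^m\Phi\in\hdot$ and $L\Phi=0$ in $\RR^N\setminus\{0\}$, then $\phi=\Phi/Q$ is a linear function on $S^N$.
\end{lemma}
\begin{proof}
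Let $P$ and $P'$ be the points of $S^N$ that correspond to $x=0$ and $x=\infty$, and let $d_P,d_{P'}$ be the distances to them. The condition $|x|^{m-1}\Phi\in L^2$ and interior estimates on dyadic annuli give
\begin{equation}\label{dual}
\begin{aligned}
d_P^{\,m-1}\phi,\ \ d_P^{\,m}\nabla\phi&\in L^2\quad\text{near }P,\\
d_{P'}^{-m-1}\phi,\ \ d_{P'}^{-m}\nabla\phi&\in L^2\quad\text{near }P'.
\end{aligned}
\end{equation}
In particular $\phi$ is $H^1$ near $P'$. It is therefore an analytic solution of \eqref{sphere} on $S^N\setminus\{P\}$.

Let $\sigma$ be the reflection that exchanges $P$ and $P'$. Let $H$ be the hemisphere that contains $P'$ and is bounded by the fixed set of $\sigma$. Put $\phi^*=\phi\circ\sigma$. By Green's formula, the flux
$$J=\int_{\partial H}(\phi^*\partial_n\phi-\phi\,\partial_n\phi^*)$$
satisfies $|J|\leq\int_{\{d_{P'}=s\}}(|\phi||\nabla\phi^*|+|\phi^*||\nabla\phi|)$ for all small $s>0$. By \eqref{dual} and the Cauchy--Schwarz inequality, the right-hand side is integrable near $0$ with respect to $ds/s$. Hence $J=0$. On $\partial H$ we have $\phi^*=\phi$ and $\partial_n\phi^*=-\partial_n\phi$, so
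\begin{equation}\label{zeroform}
\int_{\partial H}\phi\,\partial_n\phi=0.
\end{equation}

We expand $\phi$ on $H$ in the spherical harmonics of $\partial H\simeq S^{N-1}$. The components of degrees $0$ and $1$ are regular solutions of ordinary differential equations, and are therefore linear functions. The first vanishes on $\partial H$, and the others have zero normal derivative there. So they do not contribute to \eqref{zeroform}, and the remainder $\phi^\perp$ satisfies
$$\int_H\big(|\nabla\phi^\perp|^2-N(\phi^\perp)^2\big)=0.$$
The even extension of $\phi^\perp$ to $S^N$ is orthogonal to the affine functions. Thus $\int_H|\nabla\phi^\perp|^2\geq2(N+1)\int_H(\phi^\perp)^2$, and $\phi^\perp=0$. So $\phi$ is linear on $H$, and hence everywhere by analyticity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:uniq}(c)]
Let $(\Phi_j)$ satisfy \eqref{chain}. By Lemma \ref{L:reflection}, it suffices to show that $\Phi_j=0$ for $j\geq2$. Suppose that the last nonzero term $\Phi_m$ has index $m\geq2$. By the lemma, $\Phi_m/Q$ is linear. So $\Phi_m$ is smooth, and $|\Phi_m|\gtrsim|x|^{1-N}$ for large $x$ in some open cone. As $|x|^{m-1}\Phi_m\in L^2$, this forces $m<N/2$.

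Let $\chi$ be a standard cutoff, equal to $1$ for $2s\leq|x|\leq R$ and supported in $s\leq|x|\leq2R$. Since $L\Phi_{m-2}=-\Phi_m$ and $L\Phi_m=0$,
$$\int\chi\Phi_m^2=\int\Phi_{m-2}\big(\Phi_m\Delta\chi+2\nabla\chi\cdot\nabla\Phi_m\big).$$
Recall that $|x|^{m-3}\Phi_{m-2}$, $|x|^{m-1}\Phi_m$ and $|x|^m\nabla\Phi_m$ are in $L^2$, and that $\Phi_m$ is smooth at the origin. The right-hand side is therefore $O(s^{\frac N2+1-m})+O(R^{2-2m})$. Letting $s\to0$ and $R\to\infty$ gives $\Phi_m=0$, a contradiction.
\end{proof}

\section{A counterexample close to an excited state}\label{S:counter}

In this section $N=2n-1$ with $n\geq2$, and we prove Theorem \ref{T:counter}. We first find a stationary solution and a symmetry class in which $L$ has no kernel and exactly one negative direction. We then move the vertex of the cone.

\subsection{The stationary solution}
Write $x=(x',x'')\in\RR^n\times\RR^{n-1}$. Let $\SSS$ be the closed subspace of $\hdot$ formed by the functions $x_1x_2\,\psi(|x'|,x'')$.

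\begin{prop}\label{P:Q}
There is a sign-changing $Q\in\Sigma$, invariant under the rotations of $x'$, such that the form $\int(|\nabla\Psi|^2+V_Q\Psi^2)$ on $\SSS$ is nondegenerate and has Morse index one.
\end{prop}

We use the solution with one node in Ding's symmetry class \cite{Ding}; see also \cite{FP}. It is the type of state used in \cite{CHS3,CHS5}, where work of Neves and Pistoia on its nondegeneracy is also discussed. The kernel elements below, and the positivity of the modes with $\nu,\nu'\geq1$, appear for $N=5$ in \cite[\S3.1]{CHS5}. We give a complete proof of what we need.

\begin{proof}
We work on $S^N=\{(y,z)\in\RR^n\times\RR^n:|y|^2+|z|^2=1\}$. Let $s=|y|^2-|z|^2$ and $c_0=\frac{N(N-2)}4$.

\setcounter{step}{0}
\begin{step}[Construction]
The $O(n)\times O(n)$-invariant functions of $H^1(S^N)$ embed compactly in $L^{p+1}$ \cite{Ding}. So the quotient $\int(|\nabla q|^2+c_0q^2)/\|q\|_{L^{p+1}}^2$ has a minimizer among the odd functions of $s$. We write it $q=f(s)$, and replace $f$ by $\sgn(s)|f|$. After multiplication by a constant, $-\Delta q+c_0q=|q|^{p-1}q$ on $S^N$, that is,
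\begin{equation}\label{eqf}
-4(1-s^2)f''+4nsf'+c_0f=|f|^{p-1}f.
\end{equation}
By the maximum principle, $f>0$ on $(0,1]$ and $f'(0)>0$. By elliptic regularity, $f\in C^3([-1,1])$. Let
$$U_0=c_0-p|f|^{p-1},\qquad L_S=-\Delta_{S^N}+U_0.$$
By minimality, $L_S$ has Morse index at most one on the odd functions of $s$.
\end{step}

\begin{step}[Monotonicity]
Let $g=f'$, an even function. We prove that $g>0$ on $[-1,1]$ and $g'>0$ on $(0,1)$.

On $[0,1]$, the function $2(1-s^2)g^2-\frac{c_0}2f^2+\frac{f^{p+1}}{p+1}$ is positive at $0$ and has derivative $4(n-1)sg^2\geq0$. Hence $f^{p-1}>c_0$ at $s=1$ and at each zero of $g$ in $(0,1)$. By \eqref{eqf}, $g(1)>0$, and $g'<0$ at each such zero. So $g$ has no zero.

Differentiating \eqref{eqf}, we get
\begin{equation}\label{eqg}
\big(4(1-s^2)^{\frac n2+1}g'\big)'=(4n+U_0)(1-s^2)^{\frac n2}g.
\end{equation}
The function $(1-s^2)^{\frac n2+1}g'$ vanishes at $0$ and $1$, and $U_0$ is strictly decreasing on $[0,1]$. So the right-hand side of \eqref{eqg} changes sign exactly once on $(0,1)$, from positive to negative. Thus $g'>0$ on $(0,1)$.
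\end{step}

\begin{step}[Separation of variables]
Let $P(y,z)$ be a harmonic polynomial, homogeneous of degree $\nu$ in $y$ and $\nu'$ in $z$, and let $D=\nu+\nu'$. Then
$$L_S(Ph(s))=P\Big[-4(1-s^2)h''+4\big((n+D)s-\nu+\nu'\big)h'+\big(D(D+N-1)+U_0\big)h\Big].$$
Let $k=2(1-s)g-\frac{N-2}2f$. Using \eqref{eqf} and \eqref{eqg}, we find
\begin{equation}\label{modes}
L_S(y_1z_1g)=0,\qquad L_S(y_1k)=0,\qquad L_S(y_1y_2g)=-8y_1y_2g'.
\end{equation}
The first two functions are generated by a rotation and by a conformal vector field.

Let $\qq_{\nu,\nu'}(h)$ be the quadratic form of $L_S$ evaluated at $h(s)Y(y/|y|)Y'(z/|z|)$, where $Y,Y'$ are normalized spherical harmonics of degrees $\nu,\nu'$. It is obtained from $\qq_{0,0}$ by adding the potential
$$\frac{\nu(\nu+n-2)}{|y|^2}+\frac{\nu'(\nu'+n-2)}{|z|^2},$$
so it is strictly increasing in $\nu$ and in $\nu'$. We need three facts.

(i) \emph{$\qq_{2,\nu'}$ is positive definite for $\nu'\geq1$.} Indeed, $y_1z_1g$ is a positive Dirichlet solution in $\{y_1>0,z_1>0\}$. It is thus a first eigenfunction there, and $\qq_{1,1}\geq0$.

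(ii) \emph{$\qq_{2,0}$ is positive definite on a hyperplane.} We have $k>0$ on $[-1,0]$ and $k(1)<0$. Suppose that $k$ has two zeros $0<s_1<s_2<1$. Then $\qq_{1,0}$ vanishes on $|y|k\indic_{(s_1,s_2)}$ and on $|y|k\indic_{(s_2,1)}$, so $\qq_{0,0}$ is negative on both. Their odd extensions span a plane on which $L_S$ is negative definite, contradicting Step 1. So $k$ has exactly one zero $s_1$. The function $y_1k$ is then a Dirichlet solution of constant sign in each of the two domains $\{y_1>0,\pm(s-s_1)>0\}$. Hence $\qq_{1,0}(h)\geq0$ whenever $h(s_1)=0$, and (ii) follows.

(iii) \emph{$\qq_{2,0}$ takes a negative value.} The image of the measure of $S^N$ under $s$ is a multiple of $(1-s^2)^{\frac n2-1}ds$, and $|y|^2=\frac{1+s}2$. Since $gg'$ is odd, \eqref{modes} shows that $\int y_1y_2g\,L_S(y_1y_2g)$ is a positive multiple of
$$-\int_{-1}^1(1+s)^2gg'(1-s^2)^{\frac n2-1}ds=-4\int_0^1s\,gg'(1-s^2)^{\frac n2-1}ds,$$
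which is negative by Step 2.

By (ii) and (iii), $\qq_{2,0}$ is nondegenerate and has index one. On the functions $y_1y_2\psi(|y|,z)$, the form of $L_S$ is the direct sum of $\qq_{2,0}$ and of copies of the $\qq_{2,\nu'}$, $\nu'\geq1$. By (i), it is also nondegenerate and has index one.
\end{step}

Finally we use the stereographic projection $x=(y,z_1,\dots,z_{n-1})/(1-z_n)$. Multiplication by $\big(\frac2{1+|x|^2}\big)^{\frac{N-2}2}$ is an isomorphism from $H^1(S^N)$ to $\hdot$. It maps $q$ to some $Q\in\Sigma$, and the functions $y_1y_2\psi(|y|,z)$ onto $\SSS$. It carries the form of $L_S$ to that of $-\Delta+V_Q$.
\end{proof}

\subsection{Moving the vertex}
Let $V=V_Q$ with $Q$ as in Proposition \ref{P:Q}. For $m\in\NN$ and $h\geq0$, let $X=he_N$ and
\begin{align*}
P_m(h)&=-|x-X|^m\,\Delta\,|x-X|^{-m}\\
&=-\Delta+2m\frac{(x-X)\cdot\nabla}{|x-X|^2}+\frac{m(N-2-m)}{|x-X|^2}.
\end{align*}
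We also set $P_m(\infty)=-\Delta$. By Hardy's inequality, these operators are bounded from $\hdot$ to $\dot H^{-1}$. They commute with the rotations of $x'$.

\begin{lemma}\label{L:Pm}
$P_m(h)$ is an isomorphism from $\hdot$ to $\dot H^{-1}$. For $m\geq1$ and $h<\infty$,
\begin{equation}\label{ellCarl}
\big\||x-X|^{-1}\Psi\big\|_{L^2}\leq\frac2m\big\||x-X|P_m(h)\Psi\big\|_{L^2}.
\end{equation}
The operator $K_m(h)=P_m(h)^{-1}V$ is compact on $\SSS$, and is norm continuous in $h\in[0,\infty]$.
\end{lemma}
\begin{proof}
For the first two assertions we may take $X=0$, by translation. Write $\Psi=r^{-\frac{N-2}2}\psi(\log r,\theta)$, expand $\psi$ in spherical harmonics, and take the Fourier transform in $\log r$. The $\hdot$ norm becomes the $L^2$ norm with weight $\xi^2+\mu^2$, and $P_m$ becomes multiplication by $\mu^2-(m+i\xi)^2$. Since $N$ is odd, $|\mu-m|\geq\frac12$. So the modulus of this symbol is at least $m/2$, and is comparable to $\xi^2+\mu^2$ with constants depending on $m$. This proves the first two assertions, and shows that $P_m(h)^{\pm1}$ are bounded uniformly in $h$.

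The map $h\mapsto P_m(h)$ is strongly continuous on $[0,\infty]$. For finite $h$ this follows from the strong continuity of translations. At $h=\infty$ it suffices to test on $C_0^\infty$ functions, for which it is clear from the formula. The inverses are then strongly continuous as well. Since $V:\hdot\to\dot H^{-1}$ is compact, $K_m(h)$ is compact and norm continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
If $K$ is compact on $\SSS$ and $1+K$ is invertible, let $\iota(K)=(-1)^\beta$ be its Leray--Schauder index. Here $\beta$ is the total algebraic multiplicity of the eigenvalues of $K$ in $(-\infty,-1)$. Recall that $\iota$ is constant along norm continuous paths on which $1+K$ is invertible.

The operator $K_\infty:=K_m(\infty)=(-\Delta)^{-1}V$ does not depend on $m$, and is self-adjoint on $\SSS$. By Proposition \ref{P:Q}, $1+K_\infty$ is invertible and $\iota(K_\infty)=-1$.

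Fix $k\geq2$. By Lemma \ref{L:Pm}, there is $h_0\geq k$ such that $1+K_j(h)$ is invertible for all $j<k$ and all $h\geq h_0$. Choose an integer $M>2\big\||x-h_0e_N|^2V\big\|_{L^\infty}$. By \eqref{ellCarl}, $1+\lambda K_M(h_0)$ is injective for all $\lambda\in[0,1]$, so $\iota(K_M(h_0))=1$. Since $\iota(K_M(\infty))=-1$, there is $h\in(h_0,\infty)$ such that $1+K_M(h)$ is not invertible.

Fix this $h$, let $X=he_N$, and let $m$ be the smallest integer such that $1+K_m(h)$ is not invertible. Then $m\geq k$, and there is $\Psi_m\in\SSS\setminus\{0\}$ with $(P_m(h)+V)\Psi_m=0$. By the minimality of $m$, we can solve successively in $\SSS$
$$(P_j(h)+V)\Psi_j=-|x-X|^{-2}\Psi_{j+2},\qquad j=m-2,\,m-4,\dots,\quad j\geq0.$$
Indeed, each right-hand side is in $\dot H^{-1}$ by Hardy's inequality, and has the symmetry of $\SSS$. Set $\Psi_j=0$ for all other $j$, and
$$\Phi_j(x)=|x|^{-j}\Psi_j(x+X).$$
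This sequence satisfies \eqref{chain} for the potential $V_{Q(\cdot+X)}$, and $\Phi_m\neq0$. By Theorem \ref{T:uniq}(a), the solution with data $(\Phi_0,\Phi_1)$ satisfies $E_0(u)=0$ and is a polynomial of degree $m\geq k$ in $\Omega_0$. Since $m\geq2$, its data are not in $\bZ$.
\end{proof}

\end{document}
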